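\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\renewcommand{\P}{\operatorname{\mathbb{P}}}
\newcommand{\E}{\operatorname{\mathbb{E}}}
\newcommand{\bsigma}{\bm{\sigma}}
\newcommand{\bG}{\bm{G}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}

\title{A short proof of near-optimal shattering in the Ising pure $p$-spin}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of El Alaoui's theorem that the Gibbs measure of the Ising pure $p$-spin model is shattered when $(1+\eps)\sqrt{(2\log p)/p}\le\beta\le(1-\eps)\sqrt{2\log 2}$ and $p$ is large. We keep the configurations whose energy exceeds that of every point in a Hamming annulus around them. These are clustered for every Hamiltonian, and the mass of the others is bounded using $\min(x,y)\le\sqrt{xy}$ and a first moment. A single further estimate shows both that each cluster has small mass and that the free energy is close to its annealed value. We need no Gaussian comparison inequality, no localization of the energy, and no prior result on spin glasses.
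\end{abstract}

\section{Introduction and main result}

Let $\bG=(g_{i_1,\dots,i_p})_{1\le i_1,\dots,i_p\le N}$ be an array of independent standard Gaussians. The Ising pure $p$-spin Hamiltonian is
\[
H_N(\bsigma)=\frac{1}{N^{(p-1)/2}}\sum_{1\le i_1,\dots,i_p\le N}g_{i_1,\dots,i_p}\,\sigma_{i_1}\cdots\sigma_{i_p}\,,\qquad \bsigma\in\{-1,+1\}^N .
\]
In terms of the Hamming distance $d_H$, its covariance is
\begin{equation}\label{eq:cov}
\E\big[H_N(\bsigma)H_N(\bsigma')\big]=N\,q(\bsigma,\bsigma')^p\,,\qquad q(\bsigma,\bsigma')=1-2d_H(\bsigma,\bsigma')/N\,.
\end{equation}
The partition function and the Gibbs measure at inverse temperature $\beta\ge0$ are
\[
Z_N(\beta)=\sum_{\bsigma}e^{\beta H_N(\bsigma)}\,,\qquad \mu_\beta(\bsigma)=e^{\beta H_N(\bsigma)}/Z_N(\beta)\,.
\]
We write $\beta_*=\sqrt{2\log2}$, so that $\E Z_N(\beta)=e^{N(\beta_*^2+\beta^2)/2}$.

Physicists predict that $\mu_\beta$ is \emph{shattered} between a dynamical threshold $\beta_d=(1+o_p(1))\sqrt{(2\log p)/p}$ and the static threshold $\beta_c$~\cite{MR,FLPR}. This means that nearly all of its mass is spread over small, distant clusters, each of exponentially small mass. Talagrand~\cite{Tal} proved that $(1-2^{-p})\beta_*\le\beta_c\le\beta_*$.

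\paragraph{Shattering for large $p$.}
Gamarnik, Jagannath and K{\i}z{\i}lda\u{g}~\cite{GJK} proved shattering for $\sqrt{\log2}<\beta<\beta_*$ and large $p$. El Alaoui~\cite[Theorem 1.1]{EA} then reached the predicted lower endpoint, to first order in $p$. We give a new proof of his theorem, with explicit constants.

\begin{theorem}\label{thm:main}
Let $\eps\in(0,1)$, and put $\delta=\eps/2$, $r=1/p^{1+\delta}$ and $R=\delta/p$. Suppose that $p\ge p_0(\eps)$, $N\ge N_0(\eps,p)$ and
\begin{equation}\label{eq:range}
(1+\eps)\sqrt{(2\log p)/p}\;\le\;\beta\;\le\;(1-\eps)\sqrt{2\log 2}\,.
\end{equation}
Then there are $\bG$-measurable sets $\cC_1,\dots,\cC_m\subset\{-1,+1\}^N$ that satisfy:
\begin{enumerate}
\item Small diameter: two points of the same set are at Hamming distance at most $rN$.
\item Pairwise separation: two points of different sets are at Hamming distance at least $RN$.
\item Small Gibbs mass: $\E\max_{i}\mu_\beta(\cC_i)\le e^{-c_1N}$, where $c_1=\eps^4/144$.
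\item Coverage: $\E\mu_\beta\big(\bigcup_i\cC_i\big)\ge1-e^{-c_2N}$, where $c_2=r^2/4$.
\end{enumerate}
\end{theorem}

The statement in~\cite{EA} denotes both rates by $c(\eps)$, but the coverage rate produced by its proof depends on $p$, as ours does. This is unavoidable: Section~\ref{sec:rate} shows that items 1 and 2 rule out a coverage rate independent of $p$. The results of~\cite{EA} on algorithms and on general mixtures are not treated here.

\paragraph{Earlier arguments.}
The proof in~\cite{EA} goes through a \emph{soft overlap gap property}: an annulus around a Gibbs sample contains no point of typical energy. The maximum of $H_N$ over the annulus is bounded in a planted model, using the Sudakov--Fernique inequality, a Lagrangian relaxation and the asymptotics of the normal quantile function. Contiguity, which rests on Talagrand's lower bound on $\beta_c$, carries this bound to the original model. There it is combined with concentration of the energy under $\mu_\beta$.

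Zhou, Shutty, Sellke and Jordan~\cite[Section 5.3]{ZSSJ} adapt this scheme to sparse models, where they treat the annulus by a union bound on energy differences in the planted model. These two works are the closest to ours. Shattering has also been studied through the Franz--Parisi potential~\cite{AMS,AAS}.

\paragraph{Outline of the proof.}
We retain from~\cite{EA} the idea of a gap around typical points, and the radii of the annulus. The proof then rests on two observations.

First, whenever two configurations are at a forbidden distance, we discard the one of lower energy. What remains is clustered by construction. Each pair costs the smaller of its two Gibbs weights, which is at most their geometric mean. The expectation of the geometric mean is a one-dimensional Gaussian integral, and it already gives the threshold $\sqrt{(2\log p)/p}$. This use of the geometric mean is borrowed from the union--Bhattacharyya bound of coding theory~\cite[Chapter 2]{VO}.

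Second, the lower bound on $Z_N(\beta)$ needed to normalize the weights comes out of the proof of item 3. If the free energy is nearly annealed, then all small balls have small mass. If all small balls have small mass, then the free energy has nearly the annealed derivative. Continuity in $\beta$ gives both statements, so Talagrand's theorem is not needed.

\section{Preliminaries}\label{sec:prelim}

We use two textbook facts about Gaussian vectors. The first is concentration~\cite[Theorem 5.6]{BLM}: if $f$ is $L$-Lipschitz, then $\P(f(\bG)\le\E f(\bG)-s)\le e^{-s^2/(2L^2)}$ for $s>0$. The second is integration by parts~\cite[Section 1.2]{Pan}: if $X$ is a centered Gaussian vector and $F$ is smooth with bounded gradient, then $\E[X_iF(X)]=\sum_j\E[X_iX_j]\,\E[\partial_jF(X)]$.

Denote the difference between the annealed and quenched free energies by
\[
\Delta(\beta)=\frac1N\big(\log\E Z_N(\beta)-\E\log Z_N(\beta)\big)\,.
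\]
The next lemma is a quantitative form of the transfer argument of~\cite[Lemma 3.5]{AMS}, whose idea goes back to~\cite{AC}.

\begin{lemma}\label{lem:transfer}
Let $0\le\beta\le\beta_*$ and $0<t\le1$, and let $Y=Y(\bG)$ take values in $[0,1]$. If $\Delta(\beta)\le t$ and $\E[Z_N(\beta)Y]\le e^{-3tN}\E Z_N(\beta)$, then $\E Y\le2e^{-t^2N/3}$.
\end{lemma}

\begin{proof}
Write $Z=Z_N(\beta)$. Each $H_N(\bsigma)$ is $\sqrt N$-Lipschitz in $\bG$, so $\log Z$ is $\beta_*\sqrt N$-Lipschitz. Since $\Delta(\beta)\le t$ and $2\beta_*^2<3$, concentration gives $\P(Z\le e^{-2tN}\E Z)\le e^{-t^2N/3}$. Outside this event $Y\le e^{2tN}ZY/\E Z$. Hence $\E Y\le e^{-t^2N/3}+e^{-tN}$.
\end{proof}

Put $a=\eps^2/6$, and fix $\eta=\eta(\eps)\in(0,1/2)$ with $-\eta\log\eta-(1-\eta)\log(1-\eta)\le a$. By the entropy bound on binomial sums, a Hamming ball of radius $\eta N$ has at most $e^{aN}$ points. Define
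\[
\rho=(1-2\eta)^p\,,\qquad M_\beta=\max_{\bsigma}\,\mu_\beta\big(\{\bsigma':d_H(\bsigma,\bsigma')\le\eta N\}\big)\,.
\]

\begin{lemma}\label{lem:balls}
Suppose that $2\rho\le a$, and that $N$ is large enough that $4e^{-a^2N/3}\le\rho$. Then for every $\beta\in[0,(1-\eps)\beta_*]$,
\[
\Delta(\beta)<2\rho\qquad\text{and}\qquad\E M_\beta\le2e^{-a^2N/3}\,.
\]
\end{lemma}

\begin{proof}
Every $\bsigma$ satisfies $e^{\beta H_N(\bsigma)}\le Z_N(\beta_*)^{\beta/\beta_*}$. Summing over a ball and applying Jensen's inequality,
\[
\E[Z_N(\beta)M_\beta]\le e^{aN}\big(\E Z_N(\beta_*)\big)^{\beta/\beta_*}=e^{aN+\beta\beta_*N}=e^{aN-(\beta_*-\beta)^2N/2}\,\E Z_N(\beta)\,.
\]
As $(\beta_*-\beta)^2/2\ge\eps^2\log2\ge4a$, Lemma~\ref{lem:transfer} with $t=a$ shows that
\begin{equation}\label{eq:implication}
\Delta(\beta)\le a\quad\Longrightarrow\quad\E M_\beta\le2e^{-a^2N/3}\le\rho/2\,.
\end{equation}
Next, integration by parts and~\eqref{eq:cov} give the standard identity
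\[
\frac{\mathrm d}{\mathrm d\beta}\E\log Z_N(\beta)=\sum_{\bsigma}\E\big[H_N(\bsigma)\mu_\beta(\bsigma)\big]
=\beta N\Big(1-\E\sum_{\bsigma,\bsigma'}\mu_\beta(\bsigma)\mu_\beta(\bsigma')\,q(\bsigma,\bsigma')^p\Big)\,.
\]
We have $|q(\bsigma,\bsigma')|^p\le\rho$ unless $\bsigma'$ is within distance $\eta N$ of $\bsigma$ or of $-\bsigma$. Therefore
\begin{equation}\label{eq:derivative}
\Delta'(\beta)\le\beta\,(\rho+2\E M_\beta)\,.
\end{equation}
The function $\Delta$ is continuous and $\Delta(0)=0$. Suppose that it first reaches $2\rho$ at some $b\le(1-\eps)\beta_*$. Then $\Delta\le a$ on $[0,b]$, so $\Delta'(\beta)\le2\rho\beta$ there by~\eqref{eq:implication} and~\eqref{eq:derivative}. This gives $\Delta(b)\le\rho b^2<2\rho$, a contradiction. The first claim follows, and~\eqref{eq:implication} gives the second.
\end{proof}

\section{A typical point dominates its annulus}\label{sec:annulus}

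Let $\cP$ be the set of ordered pairs $(\bsigma,\bsigma')$ with $rN\le d_H(\bsigma,\bsigma')\le RN$, and let
\[
S=\big\{\bsigma\,:\,H_N(\bsigma)>H_N(\bsigma')\ \text{ for every $\bsigma'$ with }(\bsigma,\bsigma')\in\cP\big\}\,.
\]

\begin{lemma}\label{lem:annulus}
If $\beta\ge(1+\eps)\sqrt{(2\log p)/p}$ and $p^\delta\ge2e^4$, then
\[
\E\big[Z_N(\beta)\,\mu_\beta(S^c)\big]\le e^{-3rN}\,\E Z_N(\beta)\,.
\]
\end{lemma}

\begin{proof}
For each $\bsigma\notin S$ there is a pair $(\bsigma,\bsigma')\in\cP$ with $H_N(\bsigma)\le H_N(\bsigma')$. Thus
\begin{equation}\label{eq:pairs}
Z_N(\beta)\,\mu_\beta(S^c)=\sum_{\bsigma\notin S}e^{\beta H_N(\bsigma)}\le\sum_{(\bsigma,\bsigma')\in\cP}e^{\beta(H_N(\bsigma)+H_N(\bsigma'))/2}\,.
\end{equation}
For a pair at distance $k$, the average of the two energies is a centered Gaussian of variance $N(1+(1-2k/N)^p)/2$. So the right-hand side of~\eqref{eq:pairs} has expectation
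\begin{equation}\label{eq:sum}
\E Z_N(\beta)\sum_{rN\le k\le RN}\binom Nk\exp\Big(-\frac{\beta^2N}{4}\big(1-(1-2k/N)^p\big)\Big)\,.
\end{equation}
Fix $k$ in this range and put $u=2pk/N\le\eps$. Since $(1-2k/N)^p\le e^{-u}\le1/(1+u)$,
\[
\frac{\beta^2N}{4}\big(1-(1-2k/N)^p\big)\ge\frac{\beta^2N}{4}\cdot\frac{u}{1+\eps}=\frac{\beta^2pk}{2(1+\eps)}\ge(1+\eps)\,k\log p\,.
\]
Also $\binom Nk\le(eN/k)^k\le(ep^{1+\delta})^k$. As $\eps=2\delta$, the $k$-th term of the sum in~\eqref{eq:sum} is at most
\[
(ep^{-\delta})^k\le2^{-k}e^{-3k}\le2^{-k}e^{-3rN}\,.
\]
Summing over $k\ge1$ proves the lemma.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}: Shattering}\label{sec:proof}

The numbers $a,\eta,\delta$ depend only on $\eps$, and $\rho$ decays exponentially in $p$ while $r$ decays polynomially. We may therefore choose $p_0(\eps)$ so that for all $p\ge p_0(\eps)$,
\[
p^\delta\ge2e^4\,,\qquad2\rho\le r\le\min\{a,\,\eta,\,R/2\}\,.
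\]
Lemmas~\ref{lem:balls} and~\ref{lem:annulus} then apply to every $\beta$ in~\eqref{eq:range}, once $N$ is large in terms of $\eps$ and $p$.

Two points of $S$ cannot form a pair of $\cP$, since each would have strictly larger energy than the other. Their distance is thus less than $rN$ or greater than $RN$. Because $2r\le R$, the triangle inequality makes $d_H(\bsigma,\bsigma')<rN$ an equivalence relation on $S$. (This way of passing from a gap to clusters is standard; see~\cite{ACR,GJK}.) Let $\cC_1,\dots,\cC_m$ be the equivalence classes, which are measurable functions of $\bG$. We check the four properties.
\begin{enumerate}
\item Small diameter: equivalent points are at distance less than $rN$.
\item Pairwise separation: inequivalent points of $S$ are at distance greater than $RN$.
\item Small Gibbs mass: each class lies in a ball of radius $rN\le\eta N$. By Lemma~\ref{lem:balls},
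\[
\E\max_i\mu_\beta(\cC_i)\le\E M_\beta\le2e^{-a^2N/3}\,.
\]
\item Coverage: the union of the classes is $S$, and $\Delta(\beta)<2\rho\le r$ by Lemma~\ref{lem:balls}. By Lemma~\ref{lem:annulus} we can apply Lemma~\ref{lem:transfer} with $Y=\mu_\beta(S^c)$ and $t=r$, which gives
\[
\E\mu_\beta(S^c)\le2e^{-r^2N/3}\,.
\]
\end{enumerate}
For $N\ge N_0(\eps,p)$ the last two bounds are at most $e^{-a^2N/4}=e^{-c_1N}$ and $e^{-r^2N/4}=e^{-c_2N}$ respectively. This proves the theorem. \qed

\begin{remark}
The soft overlap gap property of~\cite{EA} for the pure model was not needed, but it follows from the same estimates. Enlarge $p_0$ so that $2\rho\le t:=r^2/25$. Let $A$ be the set of $\bsigma$ with $|H_N(\bsigma)-\beta N|>rN/2$. Let $B$ be the set of $\bsigma\notin A$ for which some pair $(\bsigma,\bsigma')\in\cP$ has $H_N(\bsigma')\ge(\beta-r/2)N$. Completing the square gives $\E[Z_N(\beta)\mu_\beta(A)]\le2e^{-r^2N/8}\E Z_N(\beta)$. The bound~\eqref{eq:pairs} holds for $B$ in place of $S^c$ with an extra factor $e^{\beta rN/2}\le e^{rN}$, so $\E[Z_N(\beta)\mu_\beta(B)]\le e^{-2rN}\E Z_N(\beta)$. Lemma~\ref{lem:transfer} now gives $\E\mu_\beta(A\cup B)\le2e^{-t^2N/3}$ for large $N$. In particular, by removing $A$ one can also take the clusters to consist of points of nearly typical energy, at the cost of a smaller $c_2$.
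\end{remark}

\section{The rate of coverage}\label{sec:rate}

This section is not part of the proof of Theorem~\ref{thm:main}. It shows that the rate in item 4 must tend to zero as $p\to\infty$, however $\delta(\eps)$ and the clusters are chosen.

\begin{proposition}
Let $\delta>0$ and $p\ge2$ be such that $r=1/p^{1+\delta}$ is less than $R=\delta/p$, and let $0\le\beta\le\beta_*$. Let $U$ be the union of any $\bG$-measurable family of sets satisfying items 1 and 2. Then $\E\mu_\beta(U^c)\ge\exp(-3p^{-\delta/2}N)$ for all large $N$.
\end{proposition}

\begin{proof}
Let $T$ flip the first $k=\lfloor rN\rfloor+1$ spins. For large $N$ we have $rN<k<RN$, so $T$ maps $U$ into $U^c$. Put $D=\max_{\bsigma}\big(H_N(\bsigma)-H_N(T\bsigma)\big)\ge0$. Then $\mu_\beta(U)\le e^{\beta D}\mu_\beta(U^c)$, and so $\mu_\beta(U^c)\ge\frac12e^{-\beta D}$.

The variable $D$ is a maximum of $2^N$ centered Gaussians of variance $2N(1-(1-2k/N)^p)\le4pk$. Hence $\E D\le\sqrt{8pkN\log2}=(2\beta_*p^{-\delta/2}+o_N(1))N$. By Jensen's inequality $\E\mu_\beta(U^c)\ge\frac12e^{-\beta\E D}$, and the claim follows from $2\beta\beta_*\le2\beta_*^2<3$.
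\end{proof}

\end{document}
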